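\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Leb}{{\rm Leb}}
\newcommand{\Cor}{{\rm Cor}}
\newcommand{\gap}{{\rm gap}}
\newcommand{\bn}{\mathbf n}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of exponential mixing]{A short proof of exponential mixing for\\ heterochaos baker maps and the Dyck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of three theorems of Takahasi: the heterochaos baker maps preserving the Lebesgue measure are mixing of all orders, they are exponentially mixing unless their center is mostly neutral, and the two ergodic measures of maximal entropy for the Dyck system are exponentially mixing. In suitable digit expansions the maps rearrange independent labels under the control of a simple random walk. Observations made at well separated heights of the walk read different labels. This gives one correlation inequality, which implies all three theorems and also exponential mixing of all orders.
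\end{abstract}

\maketitle

\section{Introduction}

The mixing properties of the baker map have a simple explanation. The map removes the first binary digit of $x$ and writes it in front of the digits of $y$. Two observations of finite precision made at distant times therefore read different digits, and different digits are independent.

The heterochaos baker maps, due to Saiki, Takahasi and Yorke \cite{STY21} and generalized in \cite{TY}, are non-hyperbolic relatives of the baker map. They have a center direction which is sometimes contracted and sometimes expanded, and their itineraries generate the Dyck system \cite{TY}. Takahasi \cite{T} proved exponential mixing for both systems by building towers from a Markov diagram and applying Young's theorem \cite{You98}. We show that the explanation by digits still works, provided one follows the digits along a random walk. We first recall the two systems and state the results.

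\subsection{The heterochaos baker maps}
Fix an integer $m\geq2$, let $a\in(0,\frac1m)$ and put $b=\frac1m-a$. Partition $X=[0,1)^3$ into the sets
\[\begin{split}
\Omega_{\alpha_i}&=[(i-1)a,ia)\times[0,1)\times[0,1),\\
\Omega_{\beta_i}&=[ma,1)\times\left[\tfrac{i-1}{m},\tfrac im\right)\times[0,1),
\end{split}\]
where $i\in\{1,\ldots,m\}$, and define $g=g_a\colon X\to X$ by
\begin{equation}\label{def-g}
g(x,y,z)=\begin{cases}
\left(\dfrac{x-(i-1)a}{a},\ \dfrac{y+i-1}{m},\ maz\right)&\text{on }\Omega_{\alpha_i},\\[3mm]
\left(\dfrac{x-ma}{1-ma},\ my-i+1,\ ma+b(z+i-1)\right)&\text{on }\Omega_{\beta_i}.
\end{cases}
\end{equation}
The images of the $2m$ pieces partition $X$ and each branch has Jacobian $1$. So $g_a$ is a bijection preserving the Lebesgue measure $\Leb$. Forgetting $z$ gives a map $f_a$ of the square. These are the {\it heterochaos baker maps}.\footnote{In \cite{T} the maps are defined on the closed square and cube, which makes a difference only on a null set. The term $my-i+1$ is as in \cite{TT,LT}; its additive constant is misprinted in the arXiv text of \cite{T}.} The center, that is the $y$-direction, is called mostly expanding, mostly neutral or mostly contracting according as $a$ is less than, equal to or greater than $\frac1{2m}$.

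\subsection{The Dyck system}
Let $D=\{\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_m\}$, where $\alpha_i$ and $\beta_i$ stand for the left and right brackets of type $i$. Form the monoid with zero generated by $D$ subject to
\begin{equation}\label{relations}
\alpha_i\beta_i=1,\qquad \alpha_i\beta_j=0\ \text{ for }i\neq j.
\end{equation}
The Dyck shifts $\Sigma_D\subset D^{\mathbb Z}$ and $\Sigma_D^+\subset D^{\mathbb Z_+}$ consist of the sequences in which no finite subword has product $0$. They carry the left shifts $\sigma$, $\sigma_+$ and the metric
\[d(\omega,\omega')=\exp(-\min\{|n|\colon\omega_n\neq\omega'_n\}).\]
The measures we study are specified by the following classical theorem.

\begin{thm}[Krieger \cite{Kri74}, Section 4]\label{krieger}
The topological entropy of $\Sigma_D$ is $\log(m+1)$, and exactly two ergodic shift invariant Borel probability measures on $\Sigma_D$ have this entropy.
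\end{thm}

Call these measures $\nu_\alpha$ and $\nu_\beta$. Their images $\nu_\alpha^+$, $\nu_\beta^+$ under the projection $\Sigma_D\to\Sigma_D^+$ are the ergodic measures of maximal entropy for $\Sigma_D^+$.

\subsection{Statements of the results}
Let $T$ preserve a probability measure $\nu$, and let $r\geq2$. For bounded measurable real functions $\varphi_1,\ldots,\varphi_r$ and a tuple $\bn=(n_1,\ldots,n_r)$ of integers with $0\leq n_1<\cdots<n_r$, put
\[\Cor_{\bn}(T;\varphi_1,\ldots,\varphi_r;\nu)=\left|\int\prod_{j=1}^r\varphi_j\circ T^{n_j}\,{\rm d}\nu-\prod_{j=1}^r\int\varphi_j\,{\rm d}\nu\right|\]
and $\gap(\bn)=\min_j(n_{j+1}-n_j)$. The system $(T,\nu)$ is {\it mixing of all orders} if, for every $r$ and all indicator functions $\varphi_1,\ldots,\varphi_r$ of measurable sets, this correlation tends to $0$ as $\gap(\bn)\to\infty$.

\begin{theorema}
Let $a\in(0,\frac1m)$. Then both $(f_a,\Leb)$ and $(g_a,\Leb)$ are mixing of all orders.
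\end{theorema}

On a bounded metric space, we call $(T,\nu)$ {\it exponentially mixing of all orders} if to each $\eta\in(0,1]$ there corresponds $\lambda\in(0,1)$ with the following property. For every $r\geq2$ and all $\eta$-H\"older continuous $\varphi_1,\ldots,\varphi_r$ there is $C>0$ such that
\[\Cor_{\bn}(T;\varphi_1,\ldots,\varphi_r;\nu)\leq C\lambda^{\gap(\bn)}\quad\text{for all }\bn.\]
The case $r=2$, $\bn=(0,n)$ is exponential mixing as defined in \cite{T}.

\begin{theoremb}
Let $a\in(0,\frac1m)$ and $a\neq\frac1{2m}$. Then both $(f_a,\Leb)$ and $(g_a,\Leb)$ are exponentially mixing of all orders.
\end{theoremb}

\begin{theoremc}
Each of $(\sigma,\nu_\alpha)$, $(\sigma,\nu_\beta)$, $(\sigma_+,\nu_\alpha^+)$ and $(\sigma_+,\nu_\beta^+)$ is exponentially mixing of all orders.
\end{theoremc}

Theorem~A, and Theorems~B and C for $r=2$, are the three main theorems of \cite{T}. There Theorem~A is reached through exactness and the $K$-property, which we neither need nor reprove.

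\subsection{Outline of proofs and the structure of the paper}
In Section~\ref{dyn-sec} we split the digits of a point into {\it signs} and {\it labels}. The map shifts the signs, which generate a simple random walk $S_n$, and it rearranges the labels. We give each label a {\it height} in such a way that an observation of $k$ digits at time $n$ reads only labels whose initial heights are within $k$ of $S_n$.

In Section~\ref{mix-sec} we condition on the signs and bound correlations by the probability that $|S_n|\leq2k$. This probability tends to $0$ for fixed $k$, which gives Theorem~A. If the walk has a drift, it is exponentially small even when $k$ is a small multiple of $n$, which gives Theorem~B in Section~\ref{exp-sec}. In Section~\ref{dyck-sec} we observe that $k$ digits determine the itinerary at all times $|n|<k$, so the same estimate gives Theorem~C. Apart from basic measure theory, entropy and probability, we quote only Theorem~\ref{krieger} and Hoeffding's inequality.

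\subsection{Comparison with results on partially hyperbolic systems}
The proof in \cite{T} counts paths in a Markov diagram, estimates the tail of a stopping time, applies \cite{You98} to the resulting towers, and reaches the mostly contracting case by time reversal. Lepp\"anen and Takahasi \cite{LT} extend this inducing scheme to nonstationary compositions and combine it with coupling. Alves and Bahsoun \cite{AB} avoid towers by means of a sectional transfer operator and Wasserstein estimates. They treat centers that contract on average, including maps that do not preserve the Lebesgue measure. Our argument is tied to the affine, measure preserving setting, but it needs no inducing, transfer operator or coupling, and it treats both signs of the drift together.

The closest work is that of Takahasi and Tsujii \cite{TT}, who obtain the optimal rate $n^{-3/2}$ for $a=\frac1{2m}$ by comparing a transfer operator on Haar wavelets with a random walk. In \cite[Section~1.4]{TT} they point out an analogy with $T,T^{-1}$ transformations. For those, the principle that mixing follows when the driving walk is unlikely to be small is developed by Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN}, and we borrow it. The heterochaos baker maps are not given in that form, because their fiber maps are not the powers of one invertible map. What we add is the height of a label (Lemma~\ref{height}), which makes the principle apply with exact conditional independence. Reading a piecewise affine map as a machine acting on strings of digits is also an old idea; see Moore \cite{Moo90}.

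\subsection{Comparison with results on subshifts}
The coding by the Dyck system is due to Takahasi and Yamamoto \cite{TY}. That it carries the Lebesgue measure to $\nu_\alpha$ and $\nu_\beta$ for two special parameters was found in \cite[Section~5.4]{T}. We reprove what we need of these facts. Describing a measure on $\Sigma_D$ by random directions and random types of brackets goes back to Krieger \cite{Kri74} and Meyerovitch \cite{Mey08}. The coding map is not continuous, and for this reason the towers are transferred to $\Sigma_D$ in \cite{T}. Here no second construction is needed, since regularity is measured in digits.

\section{Dynamics on digits}\label{dyn-sec}
In Section~\ref{digit-sec} we express $g$ in digits. In Section~\ref{label-sec} we introduce signs and labels, and in Section~\ref{height-sec} we follow the labels along an orbit. We regard $(X,\Leb)$ as a probability space and write $\mathbb P$ and $\mathbb E$ for probability and expectation.

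\subsection{Digits}\label{digit-sec}
For each of the three coordinates, cut $[0,1)$ into half-open intervals, named and sized from left to right as follows:
\[\begin{array}{c|c|c}
\text{coordinate}&\text{names}&\text{lengths}\\ \hline
x&\alpha_1,\ldots,\alpha_m,\beta&a,\ldots,a,1-ma\\
y&1,\ldots,m&\frac1m,\ldots,\frac1m\\
z&\alpha,\beta_1,\ldots,\beta_m&ma,b,\ldots,b
\end{array}\]
The first digit of a coordinate is the name of the interval containing it. To get the following digits, map that interval onto $[0,1)$ by the increasing affine bijection and repeat. We index the digits as
\[x=x_0x_1x_2\cdots,\qquad y=y_0y_1y_2\cdots,\qquad z=z_{-1}z_{-2}z_{-3}\cdots.\]
Under $\Leb$ all these digits are independent, and the probability of a name is the length of its interval. With $u,v,w$ standing for strings of digits, \eqref{def-g} reads
\begin{equation}\label{rule}
g(\alpha_iu,\ v,\ w)=(u,\ iv,\ \alpha w),\qquad g(\beta u,\ iv,\ w)=(u,\ v,\ \beta_iw).
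\end{equation}

For $k\geq0$, a {\it $k$-block} is a set obtained by prescribing the first $k$ digits of each coordinate. No length in the table exceeds
\[\theta=\max\{ma,1-ma\}\in[\tfrac12,1),\]
so a $k$-block has diameter at most $\sqrt3\,\theta^k$. We write $E_k\varphi$ for the function obtained by averaging $\varphi$ over each $k$-block.

\subsection{Signs and labels}\label{label-sec}
For $j\in\mathbb Z$, consider the digit $x_j$ if $j\geq0$ and the digit $z_j$ if $j<0$. Its {\it sign} $\ve_j$ is $+1$ if it is one of $\alpha,\alpha_1,\ldots,\alpha_m$, and $-1$ otherwise. The {\it labels} of a point are the subscripts of the digits $\alpha_i$ of $x$, the digits of $y$, and the subscripts of the digits $\beta_i$ of $z$. The signs determine which positions carry a label, and signs and labels together determine the digits. The table and \eqref{rule} give the following.
\begin{itemize}
\item[(i)] The signs are independent, $\mathbb P(\ve_j=1)=ma$, and $\ve_j\circ g=\ve_{j+1}$ for all $j\in\mathbb Z$.
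\item[(ii)] Conditionally on $\ve=(\ve_j)_{j\in\mathbb Z}$, the labels are independent and uniformly distributed on $\{1,\ldots,m\}$.
\end{itemize}
Define a random walk by $S_0=0$ and $S_{j+1}-S_j=\ve_j$ for $j\in\mathbb Z$. By (i),
\begin{equation}\label{cocycle}
S_j\circ g=S_{j+1}-\ve_0.
\end{equation}

\subsection{Heights}\label{height-sec}
Define the {\it height} of a label to be
\[S_{j+1}\ \text{ if it sits in }x_j,\qquad -j\ \text{ if it sits in }y_j,\qquad S_j\ \text{ if it sits in }z_j.\]
The height of a position depends only on the signs. Since $|S_j|\leq|j|$, labels in the first $k$ digits of a coordinate have heights in $[-k,k]$.

\begin{lemma}\label{height}
For $n\geq0$, the map $g^n$ rearranges the labels by a rule depending only on $\ve$, and lowers the height of every label by $S_n$. Consequently, if $\varphi$ is constant on $k$-blocks, then for fixed $\ve$ the function $\varphi\circ g^n$ depends only on the labels with heights in $[S_n-k,S_n+k]$.
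\end{lemma}

\begin{proof}
Let $n=1$, so that $S_1=\ve_0$, and use \eqref{rule}. A label which stays in $x$ or in $z$ moves from index $j$ to index $j-1$, and its height drops by $\ve_0$ by \eqref{cocycle}. A label which stays in $y$ moves from $y_j$ to $y_{j+\ve_0}$, with the same effect. Exactly one label changes coordinate. If $\ve_0=1$, it moves from $x_0$ to $y_0$, and its height changes from $1$ to $0$. If $\ve_0=-1$, it moves from $y_0$ to $z_{-1}$, and its height changes from $0$ to $S_{-1}\circ g=1$. This proves the first assertion for $n=1$, and iteration gives it for all $n$.

For fixed $\ve$, the value $\varphi(g^n(p))$ is determined by the labels of $g^n(p)$ with heights in $[-k,k]$. These are the labels of $p$ with heights in $[S_n-k,S_n+k]$.
\end{proof}

\section{Mixing of all orders for the heterochaos baker maps}\label{mix-sec}
Section~\ref{ineq-sec} contains the inequality behind all three theorems. We deduce Theorem~A from it in Section~\ref{pfa}.

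\subsection{A correlation inequality}\label{ineq-sec}

\begin{prop}\label{main}
Let $a\in(0,\frac1m)$ and let $\varphi_1,\ldots,\varphi_r\colon X\to[-1,1]$ be measurable. For all $\bn$ and all $k\geq0$,
\[\Cor_{\bn}(g;\varphi_1,\ldots,\varphi_r;\Leb)\leq\sum_{j=1}^r\|\varphi_j-E_k\varphi_j\|_{L^1}+2\sum_{i<j}\mathbb P(|S_{n_j-n_i}|\leq2k).\]
\end{prop}

\begin{proof}
Replacing each $\varphi_j$ by $E_k\varphi_j$ preserves its integral and the bound $|\varphi_j|\leq1$, and changes the correlation by at most the first sum. So we may assume that each $\varphi_j$ is constant on $k$-blocks. We may also assume $\gap(\bn)>2k$, since otherwise one of the probabilities equals $1$ and there is nothing to prove. Put $\psi_j=\varphi_j\circ g^{n_j}$.

The function $\mathbb E[\varphi_j\mid\ve]$ depends only on $\ve_{-k},\ldots,\ve_{k-1}$, because the first $k$ digits of the three coordinates are independent of the remaining signs. Since $g$ preserves $\Leb$ and shifts the two-sided sequence $\ve$, we have $\mathbb E[\psi_j\mid\ve]=\mathbb E[\varphi_j\mid\ve]\circ g^{n_j}$, which depends only on $\ve_{n_j-k},\ldots,\ve_{n_j+k-1}$. These $r$ groups of signs are disjoint, so
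\begin{equation}\label{base}
\mathbb E\prod_{j=1}^r\mathbb E[\psi_j\mid\ve]=\prod_{j=1}^r\mathbb E\varphi_j.
\end{equation}

Let $G$ be the event that $|S_{n_j}-S_{n_i}|>2k$ for all $i<j$. It depends only on $\ve$. On $G$ the intervals $[S_{n_j}-k,S_{n_j}+k]$ are pairwise disjoint, so by Lemma~\ref{height} the functions $\psi_1,\ldots,\psi_r$ depend on disjoint sets of labels. By (ii) in Section~\ref{label-sec},
\begin{equation}\label{fiber}
\mathbb E\Biggl[\,\prod_{j=1}^r\psi_j\Biggm|\ve\Biggr]=\prod_{j=1}^r\mathbb E[\psi_j\mid\ve]\quad\text{a.e. on }G.
\end{equation}
Outside $G$ the two sides of \eqref{fiber} differ by at most $2$. Taking expectations and using \eqref{base}, we see that the correlation is at most $2\,\mathbb P(X\setminus G)$. Since $S_{n_j}-S_{n_i}$ has the same distribution as $S_{n_j-n_i}$, a union bound finishes the proof.
\end{proof}

\subsection{Proof of Theorem~A}\label{pfa}
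Apply Proposition~\ref{main} to indicator functions. For fixed $k$ the second sum tends to $0$ as $\gap(\bn)\to\infty$, because the largest atom of the shifted and rescaled binomial variable $S_n$ is $O(n^{-1/2})$. The first sum does not depend on $\bn$ and tends to $0$ as $k\to\infty$, because the diameters of the $k$-blocks tend to $0$ uniformly. Hence $(g_a,\Leb)$ is mixing of all orders. Functions independent of $z$ give the statement for $f_a$. \qed

\section{Exponential mixing for the heterochaos baker maps}\label{exp-sec}
In Section~\ref{drift-sec} we let $k$ grow linearly in Proposition~\ref{main}. Theorem~B follows in Section~\ref{pfb}.

\subsection{Walks with drift}\label{drift-sec}
Put $\delta=|2ma-1|$, so that $|\mathbb ES_n|=\delta n$. By Hoeffding's inequality \cite[Theorem~2]{Hoe63}, for $t>0$ each of the events $\{S_n-\mathbb ES_n\geq t\}$ and $\{S_n-\mathbb ES_n\leq-t\}$ has probability at most $e^{-t^2/(2n)}$. Taking $t=\delta n/2$ gives
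\begin{equation}\label{hoeff}
\mathbb P(|S_n|\leq\delta n/2)\leq e^{-\delta^2n/8}.
\end{equation}

\begin{prop}\label{expo}
Let $a\neq\frac1{2m}$ and $\eta\in(0,1]$, and put
\[\lambda=\max\{\theta^{\eta\delta/4},e^{-\delta^2/8}\}<1.\]
Let $\varphi_1,\ldots,\varphi_r$ be bounded measurable functions on $X$. Suppose there is $L>0$ such that, for all $k\geq0$, each $\varphi_j$ oscillates by at most $L\theta^{\eta k}$ on every $k$-block. Then there is $C>0$ such that
\[\Cor_{\bn}(g;\varphi_1,\ldots,\varphi_r;\Leb)\leq C\lambda^{\gap(\bn)}\quad\text{for all }\bn.\]
\end{prop}

\begin{proof}
After rescaling we may assume $|\varphi_j|\leq1$. Let $n=\gap(\bn)$ and $k=\lfloor\delta n/4\rfloor$. Then $2k\leq\delta(n_j-n_i)/2$ for $i<j$. By Proposition~\ref{main} and \eqref{hoeff}, the correlation is at most
\[rL\theta^{\eta k}+r(r-1)e^{-\delta^2n/8}\leq(rL\theta^{-\eta}+r^2)\lambda^n.\qedhere\]
\end{proof}

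\subsection{Proof of Theorem~B}\label{pfb}
A $k$-block has diameter at most $\sqrt3\,\theta^k$, so $\eta$-H\"older continuous functions on the cube satisfy the hypothesis of Proposition~\ref{expo}. This proves the statement for $g_a$. Functions independent of $z$ give the statement for $f_a$. \qed

\begin{remark}
For $a=\frac1{2m}$, taking $k$ of order $\log n$ in Proposition~\ref{main} bounds the correlations of H\"older continuous functions at gap $n$ by $O(n^{-1/2}\log n)$. For $r=2$ this is weaker than the optimal rate $n^{-3/2}$ of \cite{TT}.
\end{remark}

\section{Exponential mixing for the Dyck system}\label{dyck-sec}
In Section~\ref{code-sec} we check that the coding map is regular with respect to digits. In Section~\ref{mme-sec} we identify Krieger's measures, and in Section~\ref{pfc} we prove Theorem~C.

\subsection{The coding map}\label{code-sec}
Define $\pi=\pi_a\colon X\to D^{\mathbb Z}$ by letting $\pi(p)_n$ be the symbol $\gamma\in D$ with $g^n(p)\in\Omega_\gamma$. This map is measurable and satisfies $\pi\circ g=\sigma\circ\pi$.

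\begin{lemma}\label{code}
We have $\pi(X)\subset\Sigma_D$, and the image under $\pi$ of any $k$-block has diameter at most $e^{-k}\leq\theta^k$.
\end{lemma}

\begin{proof}
Let $\alpha_i$ act on $[0,1)$ by $y\mapsto(y+i-1)/m$, and let $\beta_i$ act by the inverse map, defined on $[\frac{i-1}m,\frac im)$. Words act by applying their letters from left to right. Then $\alpha_i\beta_i$ acts as the identity, and $\alpha_i\beta_j$ is nowhere defined for $i\neq j$. So the action respects \eqref{relations}, and a word with product $0$ is nowhere defined. By \eqref{def-g}, the word $\pi(p)_s\cdots\pi(p)_t$ is defined at the $y$-coordinate of $g^s(p)$. Hence $\pi(p)\in\Sigma_D$.

By \eqref{rule}, two points in the same $k$-block with $k\geq1$ lie in the same $\Omega_\gamma$. Their images under $g$ lie in a common $(k-1)$-block, and so do their images under $g^{-1}$. By induction, their itineraries agree at all times $|n|<k$.
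\end{proof}

\subsection{Measures of maximal entropy}\label{mme-sec}

\begin{prop}\label{mme}
The measures $\Leb\circ\pi_a^{-1}$ with $a=\frac1{m+1}$ and $a=\frac1{m(m+1)}$ are the two ergodic measures of maximal entropy for $\Sigma_D$.
\end{prop}

\begin{proof}
Both are shift invariant measures on $\Sigma_D$ by Lemma~\ref{code}, and both are ergodic by Theorem~A. They are distinct, since the probability $ma$ that $\omega_0$ is a left bracket equals $\frac m{m+1}$ for the first and $\frac1{m+1}$ for the second.

By \eqref{rule}, the symbol $\pi(p)_j$ determines the digit $x_j$ of $p$ if $j\geq0$, and the digit $z_j$ if $j<0$. For $a=\frac1{m+1}$ the digits of $x$ are independent and uniform on $m+1$ names. For $a=\frac1{m(m+1)}$ we have $ma=b=\frac1{m+1}$, so the same holds for the digits of $z$. In either case, by shift invariance, every cylinder of length $n$ has measure at most $(m+1)^{-n}$. Hence both measures have entropy at least $\log(m+1)$, and Theorem~\ref{krieger} identifies them.
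\end{proof}

\subsection{Proof of Theorem~C}\label{pfc}
Let $\nu$ be $\nu_\alpha$ or $\nu_\beta$. By Proposition~\ref{mme}, $\nu=\Leb\circ\pi_a^{-1}$ for a parameter $a$ with $\delta=\frac{m-1}{m+1}>0$. Therefore, for $\eta$-H\"older continuous functions $\varphi_1,\ldots,\varphi_r$ on $\Sigma_D$,
\[\Cor_{\bn}(\sigma;\varphi_1,\ldots,\varphi_r;\nu)=\Cor_{\bn}(g_a;\varphi_1\circ\pi_a,\ldots,\varphi_r\circ\pi_a;\Leb).\]
By Lemma~\ref{code}, the functions $\varphi_j\circ\pi_a$ satisfy the hypothesis of Proposition~\ref{expo}. This proves the two-sided statements. The projection $\Sigma_D\to\Sigma_D^+$ is Lipschitz continuous and commutes with the shifts, so the one-sided statements follow. \qed

\end{document}
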